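\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of boundary localization]{A short direct proof of Savin's boundary localization theorem for the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savin proved that, under quadratic separation on the boundary, the boundary sections of a solution of $\lambda\le\det D^2u\le\Lambda$ are equivalent to half-ellipsoids. We prove this theorem in full, in every dimension, using only John's lemma and comparison with quadratic polynomials. One barrier and a two-sided iteration replace the compactness argument, the theory of discontinuous boundary data, and the induction on the number of degenerate directions.
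\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and write $x=(x',x_n)\in\R^{n-1}\times\R$. Let $\Omega$ be an open convex set with
\begin{equation}\label{H1}
B_\rho(\rho e_n)\subset\Omega\subset\{x_n\ge0\}\cap B_{1/\rho}.
\end{equation}
Let $u\in C(\overline\Omega)$ be convex and satisfy, in the Alexandrov or viscosity sense,
\begin{equation}\label{H2}
0<\lambda\le\det D^2u\le\Lambda\quad\text{in }\Omega.
\end{equation}
Assume that the tangent plane of $u$ at the origin is zero, that is,
\begin{equation}\label{H3}
u\ge0,\qquad u(0)=0,\qquad\text{there is no $\eps>0$ with $u\ge\eps x_n$ in $\overline\Omega$}.
\end{equation}
Finally, assume that for some $\mu>0$,
\begin{equation}\label{H4}
\mu|x|^2\le u(x)\le\mu^{-1}|x|^2\quad\text{on }\Gamma:=\p\Omega\cap\{x_n\le\rho\}.
\end{equation}
Put $S_h=\{x\in\overline\Omega:u(x)<h\}$.

\begin{thm}[Savin \cite{S1}]
Assume \eqref{H1}--\eqref{H4}. There are $k=k(n,\mu,\lambda,\Lambda)>0$ and $h_*=h_*(n,\mu,\lambda,\Lambda,\rho)>0$ with the following property. For each $0<h<h_*$ there is a map
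\[
A_hx=(x'-\nu x_n,\,x_n),\qquad \nu\in\R^{n-1},\quad |\nu|\le k^{-1}|\log h|,
\]
such that the ellipsoid $E_h=A_h^{-1}(h^{1/2}B_1)$, of volume $|B_1|h^{n/2}$, satisfies
\[
kE_h\cap\overline\Omega\subset S_h\subset k^{-1}E_h.
\]
\end{thm}

\subsection*{Previous work}
The interior analogue is due to Caffarelli \cite{C}. Trudinger and Wang \cite{TW} studied boundary sections under stronger assumptions on the data. The theorem above was proved in \cite{S1} and again in \cite{S2}. It is the basis of Savin's boundary $C^{2,\alpha}$ and $W^{2,p}$ estimates \cite{S2,S3}. For expository accounts see \cite{L,M}.

The simplest complete proof I know of is Savin's. It begins with the estimate $|S_h|\sim h^{n/2}$. The main difficulty is then to show that $S_h$ has height at least $c\sqrt h$. For this, Savin normalizes the sections and passes to limits, which requires a compactness theory for solutions with discontinuous boundary values. He sorts the limits by the number of tangential directions that have degenerated, and argues by induction on that number. The recent extension to Monge--Amp\`ere type equations by Jiang, Liu, Lu and Sun \cite[\S3]{JLLS} also passes to these limits, and then invokes Savin's result about them \cite[Proposition 5.2]{S2}.

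\subsection*{What is new}
The contribution of this paper is a direct proof of the same theorem, with the same dependence of the constants. We take no limits, never rescale $u$, and treat each tangential direction in the same way. All constants are computable.

Two short lemmas replace the compactness argument and the induction. Lemma~\ref{barrier} says that a linear function which is at most $h/2$ on a section, and very negative somewhere on it, lies below $u$ up to an error quadratic in its tangential slope. It requires no bound on the eccentricity of the section. Lemma~\ref{wedge} applies this to the two faces of a wedge containing the section, \emph{at two different levels}. One face moves in three times as far as the other moves out. The opening of the wedge therefore decays geometrically until it is universally bounded. The height estimate, the outer inclusion and the logarithmic bound on $\nu$ all come from this one iteration.

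\subsection*{Borrowed ideas}
The first barrier in Lemma~\ref{axis} and the volume bounds in Lemma~\ref{volume} follow \cite{TW} and \cite[Proposition 3.1]{S1}. The barrier in Lemma~\ref{barrier} is an affine invariant version of the one in the last lemma of \cite{S1}. There it tilts a plane below a limiting solution whose sections have already been shown to be round. Narrowing a wedge from one of its two sides is in the spirit of Krylov's boundary estimate \cite{K}. The ray argument for the inner inclusion also appears in \cite{JLLS}. No result of these papers is assumed below.

\section{Notation and elementary facts}

Positive constants $c,C$ are \emph{universal}: they depend only on $n,\mu,\lambda,\Lambda$. Constants $C_\rho$ may also depend on $\rho$. ``Small $h$'' means that $h$ is below a positive threshold depending only on $n,\mu,\lambda,\Lambda,\rho$. The hypotheses force $\mu,\rho\le1$. We quote two standard facts.

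\smallskip
\noindent\emph{Comparison} \cite[Theorem 1.4.6]{G}. Let $T\subset\overline\Omega$ be a convex body (a compact convex set with nonempty interior), and let $w$ be a convex quadratic polynomial. If $\det D^2w>\Lambda$ and $w\le u$ on $\p T$, then $w\le u$ in $T$. If $\det D^2w<\lambda$ and $w\ge u$ on $\p T$, then $w\ge u$ in $T$. For viscosity solutions this is immediate from the definition.

\smallskip
\noindent\emph{John's lemma} \cite{J}. For every convex body $T$ there are a point $x_0$ and a closed ellipsoid $E$ centered at $0$ with $x_0+E\subset T\subset x_0+nE$.

\smallskip
We work with the closed sections, which are convex bodies, and their heights:
\[
T_h=\{x\in\overline\Omega:u(x)\le h\},\qquad d(h)=\max_{T_h}x_n.
\]
Fix a point $y^h\in T_h$ with $y^h_n=d(h)$. Since $u$ is convex, $d$ is concave, hence continuous, on $(0,\infty)$. Note that $\p T_h\subset\{u=h\}\cup\Gamma$ whenever $d(h)\le\rho$.

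We record three observations. First, $\p\Omega$ does not meet $B_\rho(\rho e_n)$, so
\begin{equation}\label{bdry}
x_n\le\frac{|x|^2}{2\rho}\ \text{ on }\p\Omega;\qquad\quad
|x'|^2\le\frac u\mu\ \text{ and }\ x_n\le\frac u{2\mu\rho}\ \text{ on }\Gamma.
\end{equation}
Second, if $h\le\rho^2$ and $z\in\R^{n-1}$ has $|z|^2=\mu h/2$, then
\begin{equation}\label{foot}
(z,t)\in T_h\quad\text{for some }t\in[0,h/\rho].
\end{equation}
Indeed, $(z,|z|^2/\rho)\in\overline{B_\rho(\rho e_n)}$ and $(z,0)\notin\Omega$. So $(z,t)\in\Gamma$ for some $0\le t\le|z|^2/\rho\le|z|$, and there $u\le2|z|^2/\mu=h$.

Third, for a linear function $\ell$,
\begin{equation}\label{ext}
\ell\le h\ \text{ in }T_h\quad\Longrightarrow\quad\ell\le u\ \text{ in }\overline\Omega\setminus T_h,
\end{equation}
because $hx/u(x)\in T_h$ whenever $u(x)>h$. In particular, by \eqref{H3},
\begin{equation}\label{tan}
\text{there are no $\eps,h>0$ such that $u\ge\eps x_n$ in $T_h$}.
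\end{equation}

\section{The volume of a section}

The first lemma lets us disregard the curvature of $\p\Omega$.

\begin{lem}\label{axis}
For small $h$, the point $\frac h{\mu\rho}e_n$ belongs to $T_h$.
\end{lem}

\begin{proof}
The polynomial
\[
\mu|x'|^2+\Lambda\mu^{1-n}x_n(x_n-\rho^{-1})-\mu\rho^{-3}x_n
\]
is at most $u$ on $\Gamma$, is at most $0$ on $\p\Omega\setminus\Gamma$, and has Hessian determinant $2^n\Lambda$. By comparison,
\begin{equation}\label{rough}
\mu|x'|^2\le u+C_\rho x_n\quad\text{in }\overline\Omega.
\end{equation}

Suppose that $\frac h{\mu\rho}e_n\notin T_h$, and separate this point strictly from $T_h$ by a linear function. Since $0\in T_h$, the coefficient of $x_n$ is positive. So for some $p\in\R^{n-1}$,
\[
x_n+p\cdot x'\le\frac h{\mu\rho}\quad\text{in }T_h.
\]
By \eqref{foot}, $|p|\le C_\rho\sqrt h$. Hence $x_n\le C_\rho(h+\sqrt h\,|x'|)$ in $T_h$. Inserting this in \eqref{rough} gives $|x'|\le C_\rho\sqrt h$, and then $x_n\le C_\rho h$, in $T_h$. In particular $d(h)\le\rho$ for small $h$. Using these bounds where $u=h$, and \eqref{bdry} on $\Gamma$, we find $\delta=1/C_\rho$ such that
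\[
2\delta(|x'|^2+x_n)\le u\quad\text{on }\p T_h.
\]
For small $h$ we also have $\Lambda\delta^{1-n}x_n\le\delta$ in $T_h$. Thus $w=\delta(|x'|^2+x_n)+\Lambda\delta^{1-n}x_n^2$ is at most $u$ on $\p T_h$. As $\det D^2w=2^n\Lambda$, we get $u\ge w\ge\delta x_n$ in $T_h$, contradicting \eqref{tan}.
\end{proof}

\begin{lem}\label{volume}
For small $h$ we have $|T_h|\ge ch^{n/2}$ and $d(h)\le C\sqrt h\le\rho$. Moreover, there is a positive definite quadratic form $Q$, depending on $h$, with
\[
\det D^2Q\ge c\qquad\text{and}\qquad Q\le u/4\ \text{ on }\p T_h.
\]
\end{lem}

\begin{proof}
Take $x_0+E\subset T_h\subset x_0+nE$ from John's lemma, and let $\|\cdot\|$ be the norm with unit ball $E$. Then $\det D^2\|x\|^2=2^n|B_1|^2/|E|^2$. Since $0\in T_h$, we have $\|x\|\le2n$ in $T_h$.

The polynomial $2h\|x-x_0\|^2-h$ is at least $u$ on $\p(x_0+E)$ and is negative at $x_0$. By comparison its Hessian determinant is at least $\lambda$. Therefore
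\begin{equation}\label{upper}
|E|\le Ch^{n/2}.
\end{equation}

Lemma~\ref{axis} gives $\|e_n\|\le2n\mu\rho/h$. Then \eqref{foot} gives $\|(z,0)\|\le4n$ whenever $|z|^2=\mu h/2$. So $4nE$ contains a disc of radius $c\sqrt h$ in $\{x_n=0\}$, as well as the point $y^h$. Hence $h^{(n-1)/2}d(h)\le C|E|$, and $d(h)\le C\sqrt h\le\rho$ for small $h$. The same two norm bounds and \eqref{bdry} give
\[
\|x\|\le C\frac{|x'|}{\sqrt h}+\frac{2n\mu\rho}h\,x_n\le C\sqrt{\frac uh}+n\,\frac uh\le C\sqrt{\frac uh}\qquad\text{on }\Gamma\cap T_h.
\]
On the rest of $\p T_h$ we have $u=h$ and $\|x\|\le 2n$. So $Q=c_0h\|x\|^2$ satisfies $Q\le u/4$ on $\p T_h$ for a universal $c_0>0$. Its Hessian determinant is a universal multiple of $h^n/|E|^2$, which is at least $c$ by \eqref{upper}.

Finally, by \eqref{bdry}, $Q+\eps x_n\le u$ on $\p T_h$ for some $\eps>0$. If $\det D^2Q>\Lambda$, comparison would contradict \eqref{tan}. So $\det D^2Q\le\Lambda$, which gives $|T_h|\ge|E|\ge ch^{n/2}$.
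\end{proof}

Fix $\bar h=\bar h(n,\mu,\lambda,\Lambda,\rho)\in(0,1)$ so that Lemmas \ref{axis} and \ref{volume} hold for all $h\le\bar h$. Put $K=2/\mu$.

\section{The barrier}

\begin{lem}\label{barrier}
There is a universal $N\ge1$ with the following property. Let $h\le\bar h$, and let $\ell(x)=p\cdot x'+qx_n$ satisfy
\[
\max_{T_h}\ell\le h/2,\qquad\min_{T_h}\ell\le-Nh.
\]
Then $\ell\le u+K|p|^2$ in $\overline\Omega$.
\end{lem}

\begin{proof}
Let $W=-\min_{T_h}\ell\ge Nh$, take $Q$ from Lemma~\ref{volume}, and set
\[
w=Q+\ell+\frac{\ell^2}{2W}.
\]
In $T_h$ we have $|\ell|\le W$, and therefore $\ell\le w\le Q+\frac32\max\{\ell,0\}$.

Evaluating $\ell$ at the point of Lemma~\ref{axis} gives $q\le\mu\rho/2$. So by \eqref{bdry},
\[
\ell\le\frac{|p|^2}\mu+\frac\mu4|x'|^2+\frac{\mu\rho}2x_n\le\frac{|p|^2}\mu+\frac u2\qquad\text{on }\Gamma.
\]
On the rest of $\p T_h$ we have $\ell\le h/2=u/2$. Since $Q\le u/4$ on $\p T_h$, it follows that
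\[
w\le u+K|p|^2\quad\text{on }\p T_h.
\]

Write $Q=|Lx|^2$ and $\ell=b\cdot Lx$, with $L$ an invertible matrix. By convexity $Q\le h/4$ in $T_h$, so $W^2\le|b|^2h/4$. Hence
\[
\det D^2w=\Big(1+\frac{|b|^2}{2W}\Big)\det D^2Q\ge\frac{2W}h\,c\ge2Nc>\Lambda
\]
for a large universal $N$. By comparison, $\ell\le w\le u+K|p|^2$ in $T_h$. Outside $T_h$ use \eqref{ext}.
\end{proof}

\section{Narrowing a wedge}

For $r,\omega>0$ and $\nu\in\R^{n-1}$, call $(r,\omega,\nu)$ a \emph{wedge} if
\begin{equation}\label{W}
r\big(|x_i-\nu_ix_n|-\omega x_n\big)\le u(x)+Kr^2\qquad\text{for all }x\in\overline\Omega,\ 1\le i<n.
\end{equation}
This places $T_{Kr^2}$ in the region $|x_i-\nu_ix_n|\le2Kr+\omega x_n$, which has axis $(\nu,1)$ and opening $\omega$. A wedge remains a wedge if $\omega$ is increased. Define $\eta$ by
\[
\frac1{3\eta}=6N+1.
\]

\begin{lem}\label{wedge}
There is a universal $M\ge K$ with the following property. Let $(r,\omega,\nu)$ be a wedge with
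\[
\omega\ge M,\qquad h:=Kr^2\le\bar h,\qquad 3\eta\,r\omega\,d(\bar h)\le\bar h.
\]
Then:
\begin{enumerate}
\item[(a)] $r\omega\,d(h)\ge\eta^{-2}h$;
\item[(b)] $(r/6,\,(1-\eta)\omega,\,\tilde\nu)$ is a wedge for some $\tilde\nu$ with $|\tilde\nu_i-\nu_i|\le\omega$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $D=r\omega\,d(h)/h$. By \eqref{W}, every $x\in T_h$ satisfies
\[
|x_i-\nu_ix_n|\le(2+D)\frac hr\quad(i<n),\qquad 0\le x_n\le\frac D\omega\cdot\frac hr.
\]
Since $h/r=\sqrt{Kh}$, Lemma~\ref{volume} gives
\[
ch^{n/2}\le|T_h|\le C\,\frac{(2+D)^n}\omega\,h^{n/2}.
\]
So $(2+D)^n\ge cM$, and $D\ge\eta^{-2}$ if $M$ is a large universal constant.

(b) The continuous function $t\mapsto3\eta\,r\omega\,d(t)-t$ is nonnegative at $h$ by (a), and nonpositive at $\bar h$ by assumption. So there is a level $H\in[h,\bar h]$ with
\begin{equation}\label{level}
3\eta\,r\omega\,d(H)=H.
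\end{equation}
Fix $i<n$. Choose $s\in\{-1,1\}$ so that $\zeta(x)=s(x_i-\nu_ix_n)$ satisfies $\zeta(y^H)\le0$. Move one face of the wedge in by $3\eta\omega$ and the other out by $\eta\omega$; that is, set
\[
\ell_1=r\big(\zeta-(1-3\eta)\omega x_n\big),\qquad
\ell_2=r\big(-\zeta-(1+\eta)\omega x_n\big).
\]

We test $\ell_1$ at level $H$. By \eqref{W} and \eqref{level},
\[
\ell_1\le u+h+3\eta\,r\omega x_n\le3H\ \text{ in }T_H,\qquad
\ell_1(y^H)\le-\frac{1-3\eta}{3\eta}H=-6NH.
\]
We test $\ell_2$ at level $h$. By \eqref{W} and (a),
\[
\ell_2\le u+h-\eta\,r\omega x_n\le2h\ \text{ in }T_h,\qquad
\ell_2(y^h)\le(2-\eta^{-1})h\le-6Nh.
\]
Thus Lemma~\ref{barrier} applies to both $\ell_1/6$ and $\ell_2/6$, each with $|p|=r/6$. It gives
\[
\frac r6\Big(|\zeta+2\eta\omega x_n|-(1-\eta)\omega x_n\Big)=\frac16\max\{\ell_1,\ell_2\}\le u+K\Big(\frac r6\Big)^2\quad\text{in }\overline\Omega.
\]
This is (b), with $\tilde\nu_i=\nu_i-2s\eta\omega$.
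\end{proof}

\section{Proof of the theorem}

\subsection*{The first wedge}
Put $r_0=\rho\bar h/M$, and define $\omega_0$ by $3\eta\,r_0\omega_0\,d(\bar h)=\bar h$. Then $Kr_0^2\le\bar h$. By Lemma~\ref{axis} and \eqref{H1} we have $\bar h/(\mu\rho)\le d(\bar h)\le1/\rho$, so $M\le\omega_0\le C_\rho$. For $i<n$, the functions $\ell=r_0(\pm x_i-\omega_0x_n)$ satisfy
\[
\ell\le r_0/\rho\le\bar h/2\ \text{ in }\overline\Omega,\qquad
\ell(y^{\bar h})\le\bar h/2-(6N+1)\bar h\le-N\bar h.
\]
By Lemma~\ref{barrier}, $(r_0,\omega_0,0)$ is a wedge.

\subsection*{Iteration and the outer inclusion}
For $j\ge0$ let
\[
r_j=6^{-j}r_0,\qquad h_j=Kr_j^2,\qquad\omega_j=\max\{M,(1-\eta)^j\omega_0\}.
\]
We have $h_j\le\bar h$, $r_j\omega_j\le r_0\omega_0$ and $\omega_{j+1}\ge(1-\eta)\omega_j$. So Lemma~\ref{wedge} applies at every step. It produces wedges $(r_j,\omega_j,\nu^j)$ with
\[
|\nu^j_i|\le\sum_{m<j}\omega_m\le jM+\frac{\omega_0}\eta,\qquad
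d(h_j)\ge\frac{h_j}{\eta^2r_j\omega_j}.
\]

Given a small $h$, choose $j$ with $h_{j+1}<h\le h_j$. Put $\nu=\nu^j$ and $Ax=A_hx=(x'-\nu x_n,x_n)$. Since $h\le36^{-j}$, we have $j\le|\log h|$. Since $\omega_0\le C_\rho$ and $h$ is small, we also have $\omega_j=\omega_{j+1}=M$ and $\omega_0/\eta\le|\log h|$. Hence, with universal constants,
\begin{equation}\label{height}
|\nu|\le C|\log h|,\qquad d(h)\ge d(h_{j+1})\ge c_1\sqrt h.
\end{equation}
In $T_h$, the wedge inequality gives $|x_i-\nu_ix_n|\le Md(h)+2Kr_j$. Here $r_j\le C\sqrt h$, and $d(h)\le C\sqrt h$ by Lemma~\ref{volume}. So for a universal $C_1$,
\begin{equation}\label{outer}
|Ax|\le C_1\sqrt h\quad\text{in }T_h.
\end{equation}
This proves the bound on $\nu$ and the inclusion $S_h\subset k^{-1}E_h$, for every sufficiently small universal $k$.

\subsection*{The inner inclusion}
Put $C_2=2+2C_1/c_1$. Decrease the universal constant $k$ so that also $k\le c_1/2$ and $(C_2+1)^2k^2<\mu$. Let $x\in\overline\Omega$ with $|Ax|\le k\sqrt h$.

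The ray from $y^h$ through $x$ leaves $\overline\Omega$ at a point $z=x+t(x-y^h)\in\p\Omega$, with $t\ge0$. From $z_n\ge0$, $x_n\le k\sqrt h$ and $y^h_n\ge c_1\sqrt h$ we get $t\le2k/c_1\le1$. So by \eqref{outer},
\[
|Az|\le(1+t)|Ax|+t|Ay^h|\le C_2k\sqrt h.
\]
Since $|z|\le(1+|\nu|)|Az|$, it follows from \eqref{bdry} and \eqref{height} that, for small $h$,
\[
|z-Az|=|\nu|z_n\le\frac{|\nu|\,|z|^2}{2\rho}\le C_\rho\,h|\log h|^3\le k\sqrt h.
\]
Thus $|z|\le(C_2+1)k\sqrt h$. For small $h$ this puts $z$ on $\Gamma$, and \eqref{H4} gives $u(z)<h$. By convexity,
\[
u(x)\le\frac{u(z)+t\,u(y^h)}{1+t}<h.
\]
So $kE_h\cap\overline\Omega\subset S_h$, and the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{C} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. \textbf{131} (1990), 129--134.

\bibitem{G} C. E. Guti\'errez, \emph{The Monge--Amp\`ere Equation}, 2nd ed., Birkh\"auser, 2016.

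\bibitem{JLLS} F. Jiang, J. Liu, J. Lu and C. Sun, \emph{Global regularities for the Dirichlet problem of Monge--Amp\`ere type equations}, arXiv:2611.32891 (2026).

\bibitem{J} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.

\bibitem{K} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983), 75--108.

\bibitem{L} N. Q. Le, \emph{Analysis of Monge--Amp\`ere Equations}, Graduate Studies in Mathematics 240, Amer. Math. Soc., 2024.

\bibitem{M} C. Mooney, \emph{The Monge--Amp\`ere equation}, lecture notes, Section 11, available from the author's web page at UC Irvine.

\bibitem{S1} O. Savin, \emph{A localization property at the boundary for Monge--Amp\`ere equation}, in: Advances in Geometric Analysis, Adv. Lect. Math. 21, Int. Press, 2012; arXiv:1010.1745.

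\bibitem{S2} O. Savin, \emph{Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge--Amp\`ere equation}, J. Amer. Math. Soc. \textbf{26} (2013), 63--99.

\bibitem{S3} O. Savin, \emph{Global $W^{2,p}$ estimates for the Monge--Amp\`ere equation}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3573--3578.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge--Amp\`ere and affine maximal surface equations}, Ann. of Math. \textbf{167} (2008), 993--1028.

\end{thebibliography}

\end{document}
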